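# A short proof of dispersion for the periodic Klein–Gordon equation, for every positive mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cuccagna proved that solutions of the one-dimensional Klein–Gordon equation with a smooth periodic potential decay like $t^{-1/3}$, provided the mass avoids an exceptional set. We give a short proof from textbook Floquet theory, the Herglotz representation and van der Corput's lemma. It works for every positive mass, so no exceptional set is needed.

## 1. Introduction

Let $P$ be smooth, real and $1$-periodic. Let $H=-\partial_x^2+P$ on $L^2(\mathbb R)$, normalized so that $\inf\operatorname{spec}H=0$. Write $\langle t\rangle=(1+t^2)^{1/2}$.

**Theorem A.** *For every $\mu>0$ there is $C_\mu$ such that the solution of*
$$u_{tt}+Hu+\mu u=0,\qquad u(0)=0,\qquad u_t(0)=g\in W^{1,1}(\mathbb R)$$
*satisfies*
$$\|u(t)\|_{L^\infty}\le C_\mu\langle t\rangle^{-1/3}\|g\|_{W^{1,1}}.$$

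**Theorem B.** *For every $\mu>0$ and $\sigma\ge 4/3$,*
$$\big\|e^{it\sqrt{H+\mu}}(H+\mu)^{-\sigma/2}\big\|_{L^1\to L^\infty}\le C_{\mu,\sigma}\langle t\rangle^{-1/3}.$$

Theorem A is the main result and is proved in §§2–5. Theorem B is a supplement, proved in §6, and is not used for Theorem A.

### Previous results

Cuccagna [3, Theorem 1.1] proved Theorem A for $\mu$ outside a bounded discrete set $\mathbb D\subset(0,\infty)$, and left open whether $\mathbb D$ is empty. He deduced it from the sine part of Theorem B with $\sigma=3/2$ and $\mu\notin\mathbb D$ [3, Theorem 2.1]. I know of no other proof for general smooth $P$.

That proof rests on his paper [2], which extends Firsova's finite-band Schrödinger estimate [6] to infinitely many bands. It uses gap-dependent asymptotics for three derivatives of the band functions, and bounds on Bloch functions obtained at complex quasimomentum. These are written out when all gaps are open. Each high band is cut into five zones, and the central zones are glued together and treated by an argument of Marshall, Strauss and Wainger.

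The quasimomentum as a map of the upper half-plane goes back to Marchenko and Ostrovskii [9] and to Firsova. Korotyaev [7, 8] used it to study inflection points of band functions and the massless wave equation. For periodic operators on $\mathbb Z$, Damanik, Fillman and Young [4] showed from the Herglotz representation that its third derivative is positive, and deduced $t^{-1/3}$ decay. A quantitative refinement is in [1]. Formulas (5) and (6) below follow this line of ideas. A periodic lattice operator has finitely many bands, whereas here the difficulty is uniformity over infinitely many.

### What is new

The proof rests on two estimates that hold on every band and do not involve gap lengths.

* **Phase (Lemma 2).** At each point of the $n$-th band, the frequency $\omega(k)$ satisfies $|\ddot\omega|\ge\delta n^{-3}$ or $\dddot\omega\le-\delta$.
* **Amplitude (Lemma 3).** Products of Bloch functions have uniformly bounded variation on each band.

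Van der Corput's lemma then bounds each band's contribution, and for Theorem A we simply add these bounds. We need no band-edge asymptotics, no Bloch functions at complex quasimomentum and no cancellation between bands. Open and closed gaps are treated together, and no result of [2] or [3] is used.

The statements are also stronger. The set $\mathbb D$ is removed, and the exponent $\sigma=3/2$ is lowered to $4/3$.

## 2. Classical preliminaries

Put $V=P+\mu$, $L=-\partial_x^2+V$ and $m=\sqrt\mu$, so that $\inf\operatorname{spec}L=m^2$. Constants $c,C>0$ depend only on $V$, and on $\sigma$ when it is present. Real and imaginary parts of matrices are taken entrywise.

### Van der Corput's lemma

For a function $a$ on a bounded interval $I$, let $\|a\|_{BV(I)}=\sup_I|a|+\int_I|a'|$. This norm is submultiplicative and invariant under monotone changes of variable. If $\Phi$ is real and smooth, $j\in\{2,3\}$, and $|\Phi^{(j)}|\ge\lambda>0$ on $I$, then [11, Ch. VIII, §1.2]
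$$\Big|\int_I e^{i\Phi}a\Big|\le C\lambda^{-1/j}\|a\|_{BV(I)}.\tag{1}$$

### The transfer matrix

For $\omega\ne0$, the equation $Lf=\omega^2f$ is equivalent to
$$Y_x=\omega JY+\frac V\omega\begin{pmatrix}0&0\\1&0\end{pmatrix}Y,\qquad Y=\begin{pmatrix}f\\ f_x/\omega\end{pmatrix},\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
Let $T(x,\omega)$ be the fundamental matrix with $T(0,\omega)=I$. Put $M=T(1,\omega)$ and $\Delta(\omega)=\frac12\operatorname{tr}M$. Then $\det M=1$, and the discriminant $\Delta$ is even, entire, and real on $\mathbb R$.

Duhamel's formula and Gronwall's inequality give
$$T(x,\omega)=e^{x\omega J}+O\big(e^{|\operatorname{Im}\omega|}/|\omega|\big)\qquad(0\le x\le1,\ |\omega|\ge m/2).\tag{2}$$
By Cauchy's estimates, (2) may be differentiated in $\omega$ for real $\omega\ge m$. So $T$ and each of its $\omega$-derivatives are bounded there, and $\Delta'$ is bounded on $\mathbb R$.

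### Floquet theory

We use the following standard facts; see [5, Chs. 1, 2, 5] and [10, §XIII.16].

**(F1)** For $\omega\in\mathbb C$, we have $\omega^2\in\operatorname{spec}L$ if and only if $\Delta(\omega)\in[-1,1]$. At such points $\Delta'$ and $\Delta''$ do not both vanish, and $\Delta'\neq0$ if $\Delta\in(-1,1)$.

**(F2)** The set $\{\omega>0:|\Delta(\omega)|<1\}$ is a union of disjoint open intervals $B_1<B_2<\cdots$, the bands. The equation $\Delta(\omega)=\cos k$ defines an increasing analytic diffeomorphism $k\mapsto\omega(k)$ from $I_n=((n-1)\pi,n\pi)$ onto $B_n$.

**(F3)** Let $L_k$ be $L$ acting in $L^2(0,1)$ on functions with $f(x+1)=e^{ik}f(x)$. For $k\notin\pi\mathbb Z$, its eigenvalues are simple. They are $\omega(|k+2\pi j|)^2$, $j\in\mathbb Z$, one for each band. By min–max, $|\omega(k)^2-k^2|\le\|V\|_\infty$.

**(F4)** Let $\psi_k$ be an eigenfunction of $L_k$ for $\omega(k)^2$, normalized in $L^2(0,1)$. For bounded Borel $F$ and $g\in L^1\cap L^2$,
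$$F(\sqrt L)g(x)=\frac1\pi\sum_{n\ge1}\int_{I_n}\int_{\mathbb R}F(\omega(k))\operatorname{Re}\big[\psi_k(x)\overline{\psi_k(y)}\big]g(y)\,dy\,dk,$$
with convergence in $L^2$.

We write $k(\omega)$ for the inverse of $\omega(k)$. Dots denote $k$-derivatives, and primes on $k$ denote $\omega$-derivatives. Put $Y_k=(\psi_k,\ \partial_x\psi_k/\omega)^{\mathsf T}$.

The Feynman–Hellmann formula for $(-i\partial_x+k)^2+V$, together with constancy of the Wronskian, gives the usual expression for the group velocity:
$$\dot\omega=\operatorname{Im}\big(\overline{\psi_k}\,\partial_x\psi_k\big)/\omega.\tag{3}$$

By (F3) and $\omega\ge m$, we have $cn\le\omega\le Cn$ on $B_n$, and $|B_n|\le C$. Also
$$|\Delta'|+|\Delta''|\ge c\quad\text{on }\textstyle\bigcup_nB_n.\tag{4}$$
For large $\omega$, this holds because (2) gives $\Delta'=-\sin\omega+O(1/\omega)$ and $\Delta''=-\cos\omega+O(1/\omega)$. For bounded $\omega$, it follows from (F1) and compactness.

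### The Lyapunov exponent

For real $s$, define $v(s)\ge0$ by
$$\cosh v(s)=\max\{1,|\Delta(s)|\}.$$
This continuous function vanishes on the bands and is positive on $(-m,m)$. Its rapid decay for smooth $V$ is classical. We include a proof by the WKB construction.

**Lemma 1.** *For $\omega\ge m$ we have $v(\omega)\le C\omega^{-13}$.*

*Proof.* We may assume that $\omega$ is large. For smooth real $1$-periodic functions $p_1,\dots,p_6$, put
$$p=\omega\Big(1+\sum_{j=1}^6p_j(x)\omega^{-2j}\Big),\qquad \phi(x,\omega)=(\omega/p)^{1/2}\exp\Big(i\int_0^xp\Big).$$
Differentiation gives $(L-\omega^2)\phi=r\phi$, where
$$r=V+p^2-\omega^2-p^{1/2}\partial_x^2(p^{-1/2}).$$
This is a smooth function of $x$ and $h=\omega^{-2}$ near $h=0$. For $1\le j\le6$, its Taylor coefficient of $h^{j-1}$ is $2p_j$ plus a polynomial in $V,p_1,\dots,p_{j-1}$ and their derivatives. Choose $p_1=-V/2,\ p_2,\dots,p_6$ successively to make these coefficients vanish. Then $r=O(\omega^{-12})$.

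If $v=v(\omega)>0$, there is a nonzero real solution of $Lf=\omega^2f$ with $f(x+1)=\pm e^{v}f(x)$. The Wronskian $W=\phi f_x-\phi_xf$ satisfies
$$W_x=r\phi f,\qquad \operatorname{Im}(W/\phi)=-pf.$$
Hence $W$ never vanishes, and $|W_x|\le |r|p^{-1}|W|$. Since $\phi(x+1)/\phi(x)$ is a constant of modulus one, $|W(1)|=e^v|W(0)|$. Thus $v\le\int_0^1|r|p^{-1}\,dx\le C\omega^{-13}$. ∎

## 3. The phase

**Lemma 2.** *We have $\|\dot\omega\|_{BV(I_n)}\le3$ for all $n$. Moreover, there is $\delta>0$ such that, for all $n$ and all $k\in I_n$,*
$$|\ddot\omega(k)|\le\delta n^{-3}\quad\Longrightarrow\quad\dddot\omega(k)\le-\delta.$$

*Proof.* **Step 1: the Herglotz formula.** If $\operatorname{Im}z>0$, then $z^2\notin[0,\infty)$, so $\Delta(z)\notin[-1,1]$ by (F1). Thus $M(z)$ has exactly one eigenvalue of modulus less than one. Write it as $e^{iq(z)}$, with $q$ analytic. Then $\cos q=\Delta$ and $\operatorname{Im}q>0$.

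The function $\operatorname{Im}q$ is the logarithm of the spectral radius of $M$, which is a continuous function of $\Delta$. It therefore extends continuously to $\mathbb R$, with boundary value $v$. By (2), $\operatorname{Im}q(iy)/y\to1$ as $y\to\infty$. The Herglotz representation and Stieltjes inversion give
$$q(z)=\text{const}+z+\int_{\mathbb R}\Big(\frac1{s-z}-\frac s{1+s^2}\Big)d\rho(s),\qquad d\rho=\frac{v(s)}\pi\,ds,$$
with a real constant.

This formula continues $q$ across $B_n$, where it is real and $q'>0$. There $\cos q=\cos k$ and $k'>0$, so $q'=k'$. Hence on every band
$$k'=1+\int\frac{d\rho(s)}{(s-\omega)^2},\qquad k''=2\int\frac{d\rho(s)}{(s-\omega)^3},\qquad k'''=6\int\frac{d\rho(s)}{(s-\omega)^4}>0.\tag{5}$$
The rules for differentiating an inverse function give
$$\dot\omega=\frac1{k'},\qquad\ddot\omega=-\frac{k''}{(k')^3},\qquad 3\ddot\omega^2-\dot\omega\,\dddot\omega=\frac{k'''}{(k')^5}.\tag{6}$$
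By (5), $k'$ is convex and at least $1$. So $0<\dot\omega\le1$, and $\dot\omega$ has at most two intervals of monotonicity in $I_n$. This proves the first assertion.

**Step 2: two inequalities.** Fix $\omega\in B_n$. Wherever $v(s)>0$,
$$\tfrac12v(s)^2\le|\Delta(s)|-1\le|\Delta(s)-\Delta(\omega)|\le C|s-\omega|.$$
Split the first integral in (5) at $|s-\omega|=\ell$, and use this bound on the outer part. We get $k'\le1+\ell^2k'''+C\ell^{-1/2}$. The choice $\ell=(k''')^{-2/5}$ gives
$$k'\le1+C(k''')^{1/5}.\tag{7}$$

Next, $\rho((-m,m))>0$, and $\rho((\omega,\infty))\le C\omega^{-12}$ by Lemma 1. Keep only $(-m,m)$ in the region $s<\omega$, and apply Hölder's inequality in the region $s>\omega$. This yields
$$-k''\ \ge\ \frac{2\rho((-m,m))}{(2\omega)^3}-2\rho((\omega,\infty))^{1/4}(k''')^{3/4}\ \ge\ \omega^{-3}\big(c-C(k''')^{3/4}\big).\tag{8}$$

**Step 3: the dichotomy.** Fix $\varepsilon>0$ so small that $C\varepsilon^{3/4}\le c/2$ for the constants in (8).

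* If $k'''\le\varepsilon$, then $k'\le C$ by (7). So (6) and (8) give $\ddot\omega\ge c_1n^{-3}$.
* If $k'''>\varepsilon$, then $(k')^5\le Ck'''$ by (7). So (6) gives $3\ddot\omega^2-\dot\omega\,\dddot\omega\ge c_2$.

Here $c_1,c_2>0$ do not depend on $n$ or $k$. Choose $0<\delta<c_1$ with $3\delta^2+\delta\le c_2$. If $|\ddot\omega|\le\delta n^{-3}$, the second case must hold, and so $-\dot\omega\,\dddot\omega\ge\delta$. Since $0<\dot\omega\le1$, we obtain $\dddot\omega\le-\delta$. ∎

In particular, $\ddot\omega$ and $\dddot\omega$ have no common zero. This is the degeneracy that the set $\mathbb D$ in [3] was introduced to avoid.

## 4. The amplitude

**Lemma 3.** *For all $n$ and all $x,y\in[0,1]$, we have $\|Y_k(x)Y_k(y)^*\|_{BV(I_n)}\le C$.*

*Proof.* Put $\Pi=Y_k(0)Y_k(0)^*$. Then
$$Y_k(x)Y_k(y)^*=T(x,\omega)\,\Pi\,T(y,\omega)^{\mathsf T}.$$
By (2) and $|B_n|\le C$, the outer factors have bounded $BV(B_n)$ norm. It remains to treat $\Pi$.

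**Step 1: $\Pi$ is bounded.** Let $G(\omega)$ be the Gram matrix in $L^2(0,1)$ of the two entries in the first row of $T$. It is positive definite and continuous for $\omega\ge m$, and it tends to $\frac12I$ as $\omega\to\infty$ by (2). Hence
$$1=\|\psi_k\|_{L^2(0,1)}^2=Y_k(0)^*G\,Y_k(0)\ge c|Y_k(0)|^2.$$

**Step 2: a formula for $\Pi$.** By (3), $\operatorname{Im}\Pi=-\dot\omega J$, which has bounded $BV$ norm by Lemma 2. Take imaginary parts in $M\Pi=e^{ik}\Pi$. Since $M$ is real,
$$(M-\Delta I)\operatorname{Im}\Pi=\sin k\,\operatorname{Re}\Pi.$$
Differentiating $\Delta(\omega(k))=\cos k$ gives $\sin k=-\Delta'\dot\omega$. Therefore
$$\operatorname{Re}\Pi=Q/D,\qquad Q=(M-\Delta I)J,\qquad D=\Delta'.$$

**Step 3: the quotient has bounded variation.** On $B_n$, uniformly in $n$, the functions $Q$ and $D$ are bounded in $C^2$, and
$$D\ne0,\qquad |Q|\le C|D|,\qquad |D|+|D'|\ge c.$$
These three properties come from (F1), Step 1 and (4), respectively.

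Since $D$ and $D'$ are uniformly Lipschitz, we can cut $B_n$ into a bounded number of intervals, on each of which either $|D|\ge c/4$ throughout or $|D'|\ge c/4$ throughout. On an interval of the first kind, $(Q/D)'$ is bounded.

On an interval of the second kind, use $s=|D|$ as the variable. It ranges over some $(a,b)$ with $0\le a<b\le C$. Write $Q=f(s)$, so that $|f|\le Cs$ and $|f'|+|f''|\le C$. Integrating $(sf'-f)'=sf''$ from $a$ gives $|sf'-f|\le Ca+Cs^2$. Thus
$$\int_a^b\Big|\Big(\frac fs\Big)'\Big|\,ds\le C\int_a^b\Big(\frac a{s^2}+1\Big)ds\le C.\qquad∎$$

## 5. Proof of Theorem A

For $\sigma\ge0$, define the matrix kernel
$$K_n^\sigma(t,x,y)=\frac1\pi\int_{I_n}e^{it\omega}\,\omega^{-\sigma}\operatorname{Re}\big[Y_k(x)Y_k(y)^*\big]\,dk.$$
We claim that for all $x,y\in\mathbb R$,
$$|K_n^\sigma(t,x,y)|\le Cn^{-\sigma}\min\big\{1,\ |t|^{-1/3}+n^{3/2}|t|^{-1/2}\big\}.\tag{9}$$

Write $Y_k(x)Y_k(y)^*=e^{ikR}Y_k(x_0)Y_k(y_0)^*$ with $R\in\mathbb Z$ and $x_0,y_0\in[0,1]$. Then $K_n^\sigma$ is a sum of two oscillatory integrals with phases $t\omega(k)\pm Rk$. By Lemma 3, their amplitudes have $BV$ norm at most $Cn^{-\sigma}$. This gives the first bound in (9).

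By Lemma 2, $\ddot\omega$ has negative derivative wherever it equals $\pm\delta n^{-3}$. It therefore takes each of these two values at most once in $I_n$. So $I_n$ splits into at most three intervals, on each of which either $|\ddot\omega|\ge\delta n^{-3}$ throughout or $|\dddot\omega|\ge\delta$ throughout. Applying (1) on each proves (9).

Now let $g\in W^{1,1}\subset L^1\cap L^2$. We may assume that $g$ is real. Using $L\psi_k=\omega^2\psi_k$ and integrating by parts,
$$\int\overline{\psi_k}\,g\,dy=\frac1\omega\int\frac{\overline{\partial_y\psi_k}}{\omega}\,g'\,dy+\frac1{\omega^2}\int\overline{\psi_k}\,Vg\,dy.$$
There are no boundary terms, because $\partial_y\psi_k$ is bounded and $g$ vanishes at infinity. Apply (F4) to $u(t)=L^{-1/2}\sin(t\sqrt L)g$. We obtain
$$u(t,x)=\operatorname{Im}\sum_{n\ge1}\int_{\mathbb R}\Big([K_n^2(t,x,y)]_{12}\,g'(y)+[K_n^3(t,x,y)]_{11}\,V(y)g(y)\Big)dy.$$
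By (9),
$$\|u(t)\|_\infty\le C\|g\|_{W^{1,1}}\sum_{n\ge1}n^{-2}\min\big\{1,\ |t|^{-1/3}+n^{3/2}|t|^{-1/2}\big\}.$$
The sum is bounded for all $t$. For $|t|\ge1$ it is at most
$$C|t|^{-1/3}+|t|^{-1/2}\sum_{n\le|t|^{1/3}}n^{-1/2}+\sum_{n>|t|^{1/3}}n^{-2}\le C|t|^{-1/3}.$$
This proves Theorem A. ∎

## 6. Supplement: proof of Theorem B

The kernel in question is $\sum_n[K_n^\sigma]_{11}$. It is bounded by (9), and changing the sign of $t$ conjugates it. So we may assume that $t$ is large and positive.

Put $N=\lceil t^{1/7}\rceil$. By (9), the bands $n\le N$ contribute at most
$$C\big(t^{-1/3}+N^{7/6}t^{-1/2}\big)\le Ct^{-1/3}.$$
It remains to bound
$$S=\int_{N\pi}^\infty e^{\pm it\omega}\,\omega^{-\sigma}\,\psi_k(x)\overline{\psi_k(y)}\,dk.$$
We do this by replacing $\psi_k$ with the WKB function from the proof of Lemma 1.

**Step 1: the model integral.** Let $V_0=\int_0^1V$. Testing the inequality $L_0\ge m^2$ on the constant function shows that $V_0>0$. For large $k$, the equation $\int_0^1p(x,\Omega)\,dx=k$ has a solution given by a convergent Laurent series
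$$\Omega(k)=k+\frac{V_0}{2k}+O(k^{-3}).$$
This follows from the analytic inverse function theorem in the variables $1/\Omega$ and $1/k$. In particular, $\ddot\Omega\ge ck^{-3}$.

Let $\phi_k$ be $\phi(\cdot,\Omega(k))$, normalized in $L^2(0,1)$. Its explicit formula shows that $\phi_k(x)=e^{ikx}b(x,1/k)$, where $b$ is $1$-periodic in $x$ and smooth up to $1/k=0$.

Let $\widetilde S$ be $S$ with $(\omega,\psi_k)$ replaced by $(\Omega,\phi_k)$. On a dyadic interval $[\Lambda,2\Lambda]$, its amplitude has $BV$ norm at most $C\Lambda^{-4/3}$. By (1) and the trivial bound,
$$|\widetilde S|\le C\sum_{\Lambda=2^jN\pi,\ j\ge0}\min\big\{t^{-1/2}\Lambda^{1/6},\ \Lambda^{-1/3}\big\}\le Ct^{-1/3}.$$
The last inequality follows by splitting the sum at $\Lambda=t$.

**Step 2: comparison of eigenvalues.** For $n>N$, let $I_n'$ be the interval of points of $I_n$ at distance at least $n^{-2}$ from its ends. For $k\in I_n'$ we have $1-|\Delta(\omega(k))|\ge cn^{-4}$. Since $\Delta'$ is bounded, $\omega(k)$ is at distance at least $cn^{-4}$ from the ends of $B_n$. By (F3), all other eigenvalues of $L_k$ are at distance at least $cn^{-4}$ from $\omega(k)^2$.

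By construction, $\|(L_k-\Omega^2)\phi_k\|_{L^2(0,1)}\le Cn^{-12}$. So some eigenvalue of $L_k$ lies within $Cn^{-12}$ of $\Omega^2$. At each point of $I_n'$, therefore, either
$$|\Omega^2-\omega^2|\le Cn^{-12}\qquad\text{or}\qquad|\Omega^2-\omega^2|\ge \tfrac c2n^{-4}.$$
At the midpoint of $I_n$, the relation $\Omega^2=k^2+O(1)$ and (F3) show that the other eigenvalues are at distance at least $cn$ from $\Omega^2$. So the first alternative holds there, and by continuity it holds on all of $I_n'$. Since $t\le n^7$, we get $t|\Omega-\omega|\le Cn^{-6}$ on $I_n'$.

**Step 3: comparison of eigenfunctions.** For $k\in I_n'$, write $\phi_k=\alpha\psi_k+w$ with $w\perp\psi_k$ in $L^2(0,1)$. Then $\|(L_k-\omega^2)w\|_2\le Cn^{-12}$. The separation of eigenvalues gives $\|w\|_2\le Cn^{-8}$. It follows that $\|w_{xx}\|_2\le Cn^{-6}$, and hence $\|w\|_\infty\le Cn^{-6}$.

We have $|\alpha|^2=1-\|w\|_2^2$, and $\psi_k$ is uniformly bounded by Lemma 3. Since all three functions have the multiplier $e^{ik}$,
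$$\psi_k(x)\overline{\psi_k(y)}=\phi_k(x)\overline{\phi_k(y)}+O(n^{-6})\qquad(x,y\in\mathbb R).$$

The integrands of $S$ and $\widetilde S$ thus differ by $O(n^{-\sigma-6})$ on $I_n'$. On $I_n\setminus I_n'$, which has length $2n^{-2}$, both are $O(n^{-\sigma})$. Therefore
$$|S-\widetilde S|\le C\sum_{n>N}n^{-\sigma-2}\le CN^{-7/3}\le Ct^{-1/3}.$$
This proves Theorem B. ∎
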